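\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Viscosity-independent statistics and an exact flux law\\ for fluids stirred by white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
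\maketitle

\begin{abstract}
We study the 3D Navier-Stokes equations on $\R^2\times\mathbb{T}$ with a fixed additive white noise and no drag. The noise is smooth, compactly supported, axisymmetric without swirl and mirror symmetric, and otherwise arbitrary. First, we prove that the mean energy of the stirred region is bounded above and below independently of the viscosity. Second, we prove an exact third-order law for the potential vorticity, over a range of scales that becomes infinite as the viscosity vanishes. Finally, in long narrowing vessels with slip walls we show that the energy itself has a constant flux to small scales, and that the mean vortex stretching diverges like a power of the Reynolds number. No unproved hypothesis on the solutions is used. The K41 law on the torus remains open.
\end{abstract}

\section{Introduction}

Broadly speaking, the K41 theory of turbulence \cite{Kol,Frisch} starts from two premises. The first is that a fluid receiving a fixed power $\epsilon$ moves at a speed $U\sim\epsilon^{1/3}$, however small the viscosity. The second is that conserved quantities injected at large scales are passed by the nonlinear term to much smaller scales, at a constant rate. The scaling laws for the structure functions are built on these.

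Flandoli, Gubinelli, Hairer and Romito \cite{FGHR} proposed to examine the theory for the equations
\begin{equation}\label{SNS}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\sum_\alpha h_\alpha(x)\dot\beta_\alpha(t),\qquad \Div u=0,
\end{equation}
on the torus. Here the $\beta_\alpha$ are independent Brownian motions, and the fields $h_\alpha$ stay fixed as $\nu\to0$. They formulated the two-thirds law and ruled it out in two dimensions and for the Stokes system. In three dimensions they showed that it requires a certain dissipation length $\theta$ to vanish and the mean vortex stretching to diverge.

The basic obstacle is already the first premise. For stationary solutions, It\^o's formula gives only $\E\|u\|^2\le C/\nu$, which is also true of the heat equation. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW1} proved that any improvement,
\begin{equation}\label{WAD}
\lim_{\nu\to0}\nu\,\E\|u\|^2=0,
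\end{equation}
implies the four-fifths law. They called \eqref{WAD} weak anomalous dissipation, and posed the existence of solutions satisfying it as an open problem.

In this paper we establish versions of both premises for a class of three-dimensional solutions of \eqref{SNS}. Our main setting is the flat space without boundary
\[
\CC=\R^2\times(\R/4\mathbb{Z}),
\]
with cylindrical coordinates $(r,\vartheta,z)$.

\begin{definition}\label{def:sym}
A vector field on $\CC$ is \emph{symmetric} if it has the form $u=u_r(r,z)e_r+u_z(r,z)e_z$ and is invariant under the reflection $z\mapsto2-z$. For such a field $\Curl u=\omega e_\vartheta$, with $\omega=\partial_zu_r-\partial_ru_z$. We call $q=\omega/r$ its \emph{potential vorticity}.
\end{definition}

We take finitely many smooth, compactly supported, symmetric fields $h_\alpha$, and start the fluid from rest. The solution is then global, unique and symmetric. We write $\av{\cdot}$ for the expectation combined with a long time average. The rates at which the noise injects $\frac12\int|u|^2$ and $\frac12\int q^2$ are denoted by $\epsilon$ and $\epsilon_q$. Our results are the following.

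\begin{itemize}
\item The mean dissipation equals $\epsilon$. Moreover, if the noise is supported in $\{r<r_0\}$, then
\[
c\le\av{\int_{\{r<r_0\}}|u|^2dx}\le C\qquad\text{for all }\nu\in(0,1]
\]
(Theorem~\ref{thm:main}). For the Stokes system the same quantity is of order $1/\nu$. As a consequence, the statistics have non-degenerate limit points as $\nu\to0$, with no rescaling of the noise (Corollary~\ref{cor:limit}).

\item The potential vorticity satisfies the analogue of \eqref{WAD} (Proposition~\ref{prop:wadq}). The third-order structure function $S(\ell)$, the average of $\delta u_\parallel|\delta q|^2$ over separations of length $\ell$, obeys
\[
\left|\frac{S(\ell)}{\ell}+\frac43\,\epsilon_q\right|\le C\left(\ell^2+\frac{\nu^{1/8}}{\ell}\right)
\]
(Theorem~\ref{thm:yaglom}). Thus there is a cascade with constant flux on the range $\nu^{1/8}\ll\ell\ll1$.

\item We then replace the mirror planes by slip walls that approach each other as $r$ grows. In all sufficiently long vessels of this kind, \eqref{WAD} holds for the total energy, with a polynomial rate (Theorem~\ref{thm:taper}). The energy flux is asymptotically $\epsilon$ over a growing range of wavenumbers. The length $\theta$ vanishes and the mean vortex stretching diverges, both like powers of $\nu$ (Corollaries~\ref{cor:flux} and~\ref{cor:stretch}).
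\end{itemize}

These results fall short of K41 in several ways. We do not obtain the two-thirds law, and we say nothing about the torus or about non-degenerate noise. On $\CC$ the energy bound is local: the energy is carried away and dissipated far from the source (Remark~\ref{rem:far}), and we do not know whether \eqref{WAD} holds there for the total energy. In the third item the vessel must have radius at least of order $\nu^{-1/2}$, although no constant depends on the radius. Some restriction on the noise is unavoidable, see Example~\ref{ex}.

Bounds uniform in $\nu$ for a fixed white noise are known for the Burgers equation \cite{BK} and for a dyadic model \cite{FGV}. For the Navier-Stokes equations, inviscid limits of stationary measures are usually taken with a noise of size $\sqrt\nu$ \cite{Kuk}, see also \cite{GSV}. The flux laws in \cite{BCPW1,BCPW2,Pap} are conditional. An unconditional law of Yaglom type is proved in \cite{BBP} for a passive scalar, at fixed viscosity of the fluid. The examples of anomalous dissipation and of the four-fifths law in \cite{BD,HPZZ,CP} use specially built forces that depend on $\nu$. We refer to \cite{Dri} for a recent survey. We are not aware of a published bound uniform in $\nu$, or of an unconditional flux law, for the undamped equations \eqref{SNS} with a fixed noise.

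The mechanism is the self-propulsion of vortex rings. Rings with $q>0$ rise and rings with $q<0$ sink, so that $\int zq$ tends to increase. Choi and Jeong \cite{CJ} proved this monotonicity for Euler flows whose vorticity has one sign in a half-space, following the planar work \cite{ISG}. Related multipliers appear in \cite{CI,LNX}, and \cite{JX} excludes compactly supported steady flows without swirl.

White noise destroys any sign condition, and this is the difficulty we have to overcome. Between two mirror planes $z$ is bounded, so $\int zq$ is dominated by the conserved quantity $\int|q|$. Their difference is a nonnegative Lyapunov function for flows of arbitrary sign. Combining an impulse with a Casimir is classical in stability theory \cite{MS}. The new step is a convex deformation of this combination, which has no viscous flux through the planes and whose It\^o correction is bounded independently of $\nu$.

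The rest of this section fixes the notation. Section~\ref{sec:bounds} constructs the Lyapunov function and proves the uniform bounds. Section~\ref{sec:flux} contains the third-order law, and Section~\ref{sec:taper} treats the narrowing vessels. Standard facts on the solutions are collected in the Appendix.

\subsection{Notations about domains and fields}

Throughout, $\nu\in(0,1]$ and $H(r)=(1+r^2)^{-\kappa/2}$ with $\kappa\in[0,1)$. We treat two kinds of domain $\OO$ at the same time, each with a weight $w$.

\begin{itemize}
\item[(S)] \emph{The slab.} Here $\kappa=0$, $\OO=\{|z|<1\}$ and $w=(1+r^2)^{-2}$. The equations are posed on $\CC$. The slab is the half of $\CC$ lying between the two planes fixed by the reflection, and it determines any symmetric field.

\item[(V)] \emph{A vessel.} Here $\kappa\in(0,1)$ and $w=(1+r^2)^{\kappa/2-1}$. The domain is any smooth bounded set $\OO=\{r<R_1,\ |z|<\tilde H(r)\}$ with $0<\tilde H\le H$, and with $\tilde H=H$ for $r\le R$, where
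\[
R_1>R\ge\max(r_0,\,2\nu^{-1/2}).
\]
We impose the slip conditions $u\cdot n=0$ and $\Curl u\times n=0$ on $\partial\OO$.
\end{itemize}

Integrals, and the $L^2$ norm $\|\cdot\|$, refer to $\OO$ with $dx=2\pi r\,dr\,dz$ unless stated otherwise. A field $u=u_r(r,z)e_r+u_z(r,z)e_z$ is \emph{admissible} if it is divergence free, belongs to $H^2(\OO)$, both $u$ and $q=\omega/r$ are of class $C^2$ up to the boundary, and
\[
u\cdot n=0,\qquad q=0\qquad\text{on }\partial\OO .
\]
In case (S) these boundary relations follow from the mirror symmetry. We set
\[
\LL=\Delta+\frac2r\partial_r,\qquad \LL'=\Delta-\frac2r\partial_r,\qquad
\DD(q)=\|\nabla q\|^2+2\pi\int q(0,z)^2dz,
\]
so that $-\int q\,\LL q=\DD(q)$. For an axisymmetric function $f$, the quantity $r^{-1}\partial_rf$ is an eigenvalue of the Hessian, hence
\begin{equation}\label{hess}
|r^{-1}\partial_rf|\le|D^2f| .
\end{equation}

\subsection{The noise and the averages}

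The $h_\alpha$ are finitely many nonzero, smooth, divergence free fields supported in $\{r<r_0\}$. In case (S) they are symmetric fields on $\CC$. In case (V) they are axisymmetric without swirl and compactly supported in $\{|z|<H(r)\}$. Let $k_\alpha$ be the potential vorticity of $h_\alpha$, and put
\[
\epsilon=\frac12\sum_\alpha\|h_\alpha\|^2,\qquad \epsilon_q=\frac12\sum_\alpha\|k_\alpha\|^2 .
\]
The letters $c$ and $C$ denote positive constants that depend only on $\kappa$ and on the $h_\alpha$. They never depend on $\nu$, on time, or on the choice of the vessel.

For the solution of \eqref{SNS} with $u(0)=0$ we write
\[
\av{f}_T=\frac1T\int_0^T\E f(u(t))\,dt .
\]
We denote by $\av f$ the limit of $\av f_T$ along a fixed free ultrafilter on the integers. This average is linear and positive, so it satisfies the Cauchy-Schwarz inequality. Since the ultrafilter is arbitrary, a bound on $\av f$ is a bound on every limit point.

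\begin{lemma}\label{lem:exist}
Equation \eqref{SNS} with $u(0)=0$ has a unique global strong solution. It is adapted and takes admissible values. The function $q$ is continuous in time with values in $C^2(\overline\OO)$, and
\begin{equation}\label{eq:q}
dq=(\nu\LL q-u\cdot\nabla q)\,dt+\sum_\alpha k_\alpha\,d\beta_\alpha .
\end{equation}
In case (S), $u$ and $q$ are continuous with values in every Sobolev space $H^j(\CC)$. For fixed $\nu$ and $\OO$, each moment of $\|u(t)\|$ and $\|q(t)\|$ is bounded in $t$. Finally,
\begin{equation}\label{balance}
\E\|u(T)\|^2\le2\epsilon T,\qquad \nu\av{\|\omega\|^2}_T\le\epsilon,\qquad
\nu\av{\|\omega\|^2}=\epsilon,\qquad \nu\av{\DD(q)}=\epsilon_q .
\end{equation}
\end{lemma}

This is the classical theory of \cite{Lad,UY}, recalled in the Appendix. In case (S) we have $\|\omega\|=\|Du\|$, so the third relation in \eqref{balance} says that the mean dissipation, as defined in \cite{FGHR}, equals $\epsilon$.

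\section{Bounds independent of the viscosity}\label{sec:bounds}

\subsection{General results}

This subsection is deterministic, and $u$ denotes an arbitrary admissible field.

\begin{lemma}\label{lem:poinc}
We have $\|u/H\|\le2\|\omega\|$.
\end{lemma}

\begin{proof}
The flux of $u$ through each cylinder $r=\text{const}$ is zero. Hence $u_r=-\partial_z\psi/r$ and $u_z=\partial_r\psi/r$ for a function $\psi$ that vanishes on $\partial\OO$ and on the axis. Put $Y=\|u/H\|$. The vertical sections of $\OO$ have length at most $2H$, so Poincar\'e's inequality in $z$ gives
\[
\|H^{-2}\psi/r\|\le\frac2\pi\|u_r/H\|\le\frac2\pi Y .
\]
An integration by parts yields
\[
Y^2=\int\frac{\psi}{rH^2}\Bigl(\omega+2H'\,\frac{u_z}{H}\Bigr)dx .
\]
Since $|H'|\le1/2$, we get $Y^2\le\frac2\pi Y(\|\omega\|+Y)$. It remains to note that $2/(\pi-2)<2$.
\end{proof}

Put $\rho=2\nu^{-1/2}$. Fix a smooth function $\chi(r)\in[0,1]$ with $\chi=1$ for $r\le\rho/2$, $\chi=0$ for $r\ge\rho$, $|\chi'|\le C/\rho$ and $|\chi''|\le C/\rho^2$. On the support of $\chi$, the boundary of $\OO$ is $\{|z|=H(r)\}$. Define
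\[
\Psi=z\,g(r),\qquad g=1-\frac1{2(1+r^2)}\ \text{ in case (S)},\qquad g=\frac1H\ \text{ in case (V)}.
\]
In both cases $gH$ is nondecreasing and at most $1$. In particular $|\Psi|\le1$ on $\OO$. The next lemma expresses the self-propulsion of the vorticity.

\begin{lemma}\label{lem:mult}
We have
\[
\int\chi\,q\,u\cdot\nabla\Psi\,dx\ \ge\ c\int w|u|^2dx-C\nu\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Set $b=g'/r$ and $a=g/r^2-b$. The field
\[
\phi=\frac1r\bigl(-\partial_z\Psi\,e_r+\partial_r\Psi\,e_z\bigr)=-\frac gr\,e_r+zb\,e_z
\]
is divergence free for $r>0$. We have $q\,u\cdot\nabla\Psi=\phi\cdot(u\times\Curl u)$ and $u\times\Curl u=\frac12\nabla|u|^2-(u\cdot\nabla)u$. Therefore
\begin{equation}\label{pointwise}
q\,u\cdot\nabla\Psi=Q(u)+\Div Z,\qquad Z=\tfrac12|u|^2\phi-(u\cdot\phi)\,u,
\end{equation}
where
\[
Q(u)=u\cdot(u\cdot\nabla)\phi=a\,u_r^2+zb'\,u_ru_z+b\,u_z^2 .
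\]

\textbf{Step 2.} We show that $Q(u)\ge c\,w|u|^2$. In case (S),
\[
b=w,\qquad a=\frac{1+r^2+2r^4}{2r^2}\,w\ge w,\qquad
\frac{(zb')^2}{4ab}\le\frac{8r^4}{(1+r^2)^2(1+r^2+2r^4)}\le\frac23 ,
\]
because $(1+r^2)^2\ge4r^2$ and $1+r^2+2r^4\ge3r^2$. In case (V),
\[
b=\kappa w,\qquad a=(1-\kappa+r^{-2})\,w,\qquad
\frac{(zb')^2}{4ab}\le\frac{\kappa(2-\kappa)^2r^4}{4(1+r^2)^2}\le\frac8{27}.
\]
In both cases $Q(u)\ge(1-\sqrt{2/3})(au_r^2+bu_z^2)\ge c\,w|u|^2$.

\textbf{Step 3.} Multiply \eqref{pointwise} by $\chi$ and integrate over $\OO\cap\{r>\delta\}$. On $\{|z|=H\}$ we have $u\cdot n=0$, and $\phi\cdot n$ is a positive multiple of $(gH)'$. Thus $Z\cdot n\ge0$ there. On the cylinder $r=\delta$ the outer normal is $-e_r$, and
\[
Z\cdot n=\frac{g}{2\delta}|u|^2+(u\cdot\phi)u_r\ge-O(\delta),
\]
since $u_r=O(r)$. Letting $\delta\to0$ gives
\[
\int\chi\,q\,u\cdot\nabla\Psi\ \ge\ c\int\chi w|u|^2-\int|Z|\,|\chi'| .
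\]
On the support of $\chi'$ we have $|\phi|\le C/(\rho H)$. By Lemma~\ref{lem:poinc}, the last integral is at most $C\rho^{-2}\|\omega\|^2\le C\nu\|\omega\|^2$. Finally, $wH^2\le r^{-2}\le\nu$ for $r\ge\rho/2$. The same lemma therefore gives $\int(1-\chi)w|u|^2\le4\nu\|\omega\|^2$.
\end{proof}

We now build the density of the Lyapunov function. Let $m=(1+r^2)^{-3}$, and for $x\in\overline\OO$ and $s\in\R$ put
\[
G(x,s)=2\bigl(\sqrt{m^2+s^2}-m\bigr)-\Psi\Bigl(s-\frac{ms}{\sqrt{m^2+s^2}}\Bigr),\qquad N(x,s)=G(x,s)+\Psi s .
\]
Thus $G$ differs from $2|s|-\Psi s$ by $O(m)$, but it vanishes to second order at $s=0$. The symbols $\nabla_x$, $D_x^2$, $\Delta_x$, $\LL_x$ and $\LL'_x$ denote derivatives taken at fixed $s$.

\begin{lemma}\label{lem:G}
The function $G$ is smooth, $G(x,0)=\partial_sG(x,0)=0$, and
\[
0<\partial_s^2G\le\frac4m,\qquad|\partial_sG|\le3,\qquad0\le G\le3|s| .
\]
Moreover $|\nabla_xN|+|D_x^2N|\le C(1+r^2)^{-5/2}$, uniformly in $s$.
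\end{lemma}

\begin{proof}
We compute
\begin{align*}
\partial_sG&=\frac{2s}{\sqrt{m^2+s^2}}-\Psi\Bigl(1-\frac{m^3}{(m^2+s^2)^{3/2}}\Bigr),\\
\partial_s^2G&=\frac{m^2}{(m^2+s^2)^{3/2}}\Bigl(2-\Psi\,\frac{3ms}{m^2+s^2}\Bigr).
\end{align*}
The last bracket lies in $[\frac12,\frac72]$, and the first claims follow.

Next, $N=2N_1+\Psi N_2$ with $N_1=\sqrt{m^2+s^2}-m$ and $N_2=ms/\sqrt{m^2+s^2}$. As functions of $(m,s)$, these satisfy
\[
|N_2|\le m,\qquad|\partial_mN_i|\le1,\qquad|\partial_m^2N_i|\le3/m .
\]
On $\OO$ we also have $|\nabla m|+|D^2m|\le Cm$ and $|\nabla\Psi|+|D^2\Psi|\le C(1+r^2)^{1/2}$. The chain rule gives the last claim.
\end{proof}

Put $\widetilde G=\chi G$. The following estimate is the core of the paper.

\begin{proposition}\label{prop:drift}
For every admissible field,
\[
\int\partial_s\widetilde G(x,q)\,\bigl(\nu\LL q-u\cdot\nabla q\bigr)\,dx\ \le\ -c\int w|u|^2dx+C\bigl(1+\nu\|\omega\|^2\bigr).
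\]
\end{proposition}

\begin{proof}
Let $K(x)=\widetilde G(x,q(x))$. All partial derivatives of $\widetilde G$, $G$ and $N$ below are evaluated at $(x,q(x))$.

\textbf{Step 1: transport.} Since $\int u\cdot\nabla K=0$,
\[
-\int\partial_s\widetilde G\;u\cdot\nabla q=\int u\cdot\nabla_x\widetilde G
=-\int\chi\,q\,u\cdot\nabla\Psi+\int\chi\,u\cdot\nabla_xN+\int\chi'G\,u_r .
\]
The first term on the right is estimated by Lemma~\ref{lem:mult}. By Lemma~\ref{lem:G} and the inequality $w\ge(1+r^2)^{-2}$, the second is at most $C\|w^{1/2}u\|$. Young's inequality absorbs it into the first, up to an additive constant. On the support of $\chi'$ we have $G\le3|q|\le6|\omega|/\rho$. Hence the third term is at most $C\rho^{-2}\|u\|\|\omega\|\le C\nu\|\omega\|^2$.

\textbf{Step 2: diffusion.} Let $V(x)=(\nabla_x\widetilde G)(x,q(x))$. The chain rule gives
\begin{align*}
\LL K&=\partial_s\widetilde G\,\LL q+\partial_s^2\widetilde G\,|\nabla q|^2+2\nabla_x\partial_s\widetilde G\cdot\nabla q+\LL_x\widetilde G,\\
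\Div V&=\Delta_x\widetilde G+\nabla_x\partial_s\widetilde G\cdot\nabla q .
\end{align*}
Since $2\Delta-\LL=\LL'$, it follows that
\begin{equation}\label{chain}
\partial_s\widetilde G\,\LL q=\LL K-2\Div V-\partial_s^2\widetilde G\,|\nabla q|^2+\LL'_x\widetilde G .
\end{equation}
On $\partial\OO$ we have $q=0$, and $\widetilde G$ vanishes to second order at $s=0$. So $K$, $\nabla K$ and $V$ all vanish on $\partial\OO$. Consequently
\[
\int\Div V=0,\qquad\int\LL K=\int\frac2r\,\partial_rK=-4\pi\int K(0,z)\,dz\le0 .
\]
The third term in \eqref{chain} is nonpositive by convexity. We conclude that
\[
\int\partial_s\widetilde G\,\LL q\le\int\LL'_x\widetilde G .
\]

\textbf{Step 3: the remaining term.} We have $\LL'\Psi=z(g''-g'/r)=zrb'$. Therefore
\[
\LL'_x\widetilde G=-\chi\,zb'\,\omega+\chi\,\LL'_xN+2\chi'\,\partial_rG+G\,\LL'\chi .
\]
The function $zb'$ is $O((1+r)^{-3})$ on $\OO$, so the integral of the first term is at most $C\|\omega\|$. The integral of the second is at most $C$, by \eqref{hess} and Lemma~\ref{lem:G}.

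The last two terms are supported in $\{\rho/2\le r\le\rho\}$, a set of volume at most $C\rho^2$. There $|\partial_r\Psi|\le C/\rho$ and $|\LL'\chi|\le C/\rho^2$. These terms are thus bounded by $C(\rho^{-2}|q|+|\nabla_xN|)$, whose integral over that set is at most $C(1+\|\omega\|)$.

Altogether, the viscous term contributes at most $C\nu(1+\|\omega\|)\le C(1+\nu\|\omega\|^2)$.
\end{proof}

\subsection{Application to the stochastic equations}

From now on $u$ is the solution given by Lemma~\ref{lem:exist}.

\begin{theorem}\label{thm:main}
In both cases (S) and (V), there are constants $c$, $C$ and $T_0$, independent of $\nu\in(0,1]$ and of the vessel, such that
\begin{align}
\av{\int w|u|^2dx}_T&\le C\qquad\text{for all }T>0,\label{upper}\\
\av{\int_{\{r<r_0\}}|u|^2dx}_T&\ge c\qquad\text{for all }T\ge T_0 .\label{lower}
\end{align}
\end{theorem}

\begin{proof}
\textbf{Upper bound.} Let $J(t)=\int\widetilde G(x,q(t,x))\,dx$. Then $J\ge0$ and $J(0)=0$. Apply It\^o's formula to \eqref{eq:q} at each point $x$, and integrate over the compact support of $\chi$. By Proposition~\ref{prop:drift} and the bound $\partial_s^2\widetilde G\le4/m$,
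\[
J(T)+c\int_0^T\!\!\int w|u|^2dx\,dt\le\int_0^T\Bigl(C+C\nu\|\omega\|^2+2\sum_\alpha\int\frac{k_\alpha^2}{m}\,dx\Bigr)dt+M(T),
\]
where
\[
M(T)=\sum_\alpha\int_0^T\Bigl(\int\partial_s\widetilde G(x,q)\,k_\alpha\,dx\Bigr)d\beta_\alpha .
\]
The integrands in $M$ are bounded, because $|\partial_s\widetilde G|\le3$. Hence $\E M(T)=0$. The integrals $\int k_\alpha^2/m$ are finite, since the $k_\alpha$ have compact support. Taking expectations and using $\nu\av{\|\omega\|^2}_T\le\epsilon$ gives \eqref{upper}.

\textbf{Lower bound.} This is a stochastic form of the argument of Doering and Foias \cite{DF}. Let $U_T^2$ be the left-hand side of \eqref{lower}, and let $X=\int u\cdot h_1$. Then
\[
dX=\Bigl(\int u\cdot(u\cdot\nabla)h_1+\nu\int u\cdot\Delta h_1\Bigr)dt+\sum_\alpha\Bigl(\int h_\alpha\cdot h_1\Bigr)d\beta_\alpha .
\]
The quadratic variation of $X$ grows at a constant rate, which is at least $\|h_1\|^4$.

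For $\delta>0$ and $x_0\in\R$, the function $F(x)=(\delta^2+(x-x_0)^2)^{1/2}$ is convex. It satisfies $|F'|\le1$, and $F''\ge2^{-3/2}/\delta$ on $\{|x-x_0|\le\delta\}$. By \eqref{balance},
\[
\E\bigl[F(X(T))-F(0)\bigr]\le\E|X(T)|\le C\sqrt T .
\]
It\^o's formula for $F(X)$ therefore yields
\begin{equation}\label{density}
\av{\mathbf 1_{\{|X-x_0|\le\delta\}}}_T\le C\delta\,\bigl(U_T^2+U_T+T^{-1/2}\bigr).
\end{equation}
Take $x_0=0$ and $\delta=1$. By Chebyshev's inequality the left-hand side is at least $1-CU_T^2$. Hence $1\le C(U_T^2+U_T+T^{-1/2})$, which proves \eqref{lower}.
\end{proof}

\begin{remark}
Multiply the $h_\alpha$ by $\lambda^{3/2}$ and $\nu$ by $\lambda$. Then the solution becomes $\lambda u(\lambda t)$ in law, and $\epsilon$ becomes $\lambda^3\epsilon$. So, for a noise of given shape, Theorem~\ref{thm:main} says that the mean speed $U$ in the stirred region satisfies
\[
c\,U^3\le\epsilon\le C\,U^3
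\]
at all large Reynolds numbers. This is the relation postulated in K41.
\end{remark}

In case (S), let $\mu_{\nu,T}=\frac1T\int_0^T\mathrm{Law}(u(t))\,dt$.

\begin{corollary}\label{cor:limit}
The family $\{\mu_{\nu,T}:\nu\in(0,1],\,T>0\}$ is tight on $H^{-1}_{\rm loc}(\CC)$. Let $\mu$ be a limit point along any sequence with $T\to\infty$ and $\nu\to0$. Then $\int w|u|^2$ has finite mean under $\mu$, and the law of $\int u\cdot h_1$ under $\mu$ has a bounded density.
\end{corollary}

\begin{proof}
On symmetric fields, the functional $\int w|u|^2$ has compact sublevel sets in $H^{-1}_{\rm loc}(\CC)$. Thus \eqref{upper} gives tightness, and the finite mean follows by lower semicontinuity. The functional $X$ is continuous. By \eqref{upper} and \eqref{density}, every open interval of length $2\delta$ has mass at most $C\delta$ for the limiting law of $X$.
\end{proof}

\begin{example}\label{ex}
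Neither the mirror symmetry nor the absence of swirl can be dropped. Take a single compactly supported field $h=f(r)e_z$, which has no swirl, or $h=f(r)e_\vartheta$, which is mirror symmetric. In both cases the nonlinear term is a gradient, and $u$ solves the stochastic heat equation. Therefore
\[
\av{\Bigl(\int u\cdot h\Bigr)^2}=\frac1\nu\int_0^\infty\Bigl(\int h\cdot e^{t\Delta}h\Bigr)^2dt ,
\]
and the energy of the stirred region is of order $1/\nu$. A similar computation applies to the Stokes system with any of our noises. So \eqref{upper} is entirely an effect of the nonlinear term.
\end{example}

\section{A third-order law in the slab}\label{sec:flux}

In this section we are in case (S). By \eqref{balance}, the quantity $\frac12\int q^2$ is dissipated at the fixed rate $\epsilon_q$, which is positive by Lemma~\ref{lem:poinc}. We first show that this dissipation takes place at small scales.

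\begin{proposition}\label{prop:wadq}
We have $\nu\av{\|q\|^2}\le C\nu^{1/4}$.
\end{proposition}

\begin{proof}
Since $q$ vanishes on the planes $z=\pm1$, we have $\|q\|+\|q\|_{L^6}\le C\|\nabla q\|$. Let $\delta\in(0,1/2]$. Near the axis we use H\"older's inequality, and far from it the relation $q=\omega/r$. This gives
\[
\int_{\{r<2\delta\}}q^2\le C\delta^{4/3}\|\nabla q\|^2,\qquad\int_{\{r>1/\delta\}}q^2\le\delta^2\|\omega\|^2 .
\]
Choose $\zeta(r)\in[0,1]$ equal to $1$ on $[2\delta,1/\delta]$, supported in $[\delta,2/\delta]$, and such that $|\zeta'|\le C/r$. By the first estimate above, $\|\nabla(\zeta q)\|\le C\delta^{-1/3}\|\nabla q\|$.

Now write one factor $q$ as $(\partial_zu_r-\partial_ru_z)/r$, and integrate by parts in $(r,z)$:
\[
\int\zeta q^2dx=\int\frac1r\,\bigl(u_z\partial_r-u_r\partial_z\bigr)(\zeta q)\,dx\le C\delta^{-4/3}\|w^{1/2}u\|\,\|\nabla q\| .
\]
Here we used that $1/r\le3\delta^{-1}w^{1/2}$ on the support of $\zeta$.

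Add the three estimates, multiply by $\nu$ and take the average. By \eqref{balance} and \eqref{upper},
\[
\nu\av{\|q\|^2}\le C\bigl(\delta^{4/3}+\delta^2+\delta^{-4/3}\nu^{1/2}\bigr).
\]
The choice $\delta=\frac12\nu^{3/16}$ gives the result.
\end{proof}

\begin{remark}\label{rem:far}
The planar analogue of this proposition is false, because there $q=\omega$ and $\nu\av{\|\omega\|^2}=\epsilon$. Here the two quantities are separated by the factor $r$, that is, by the stretching of the rings. The proposition also implies that
\[
\nu\av{\int_{\{r<L\}}\omega^2}\le CL^2\nu^{1/4}.
\]
Hence the kinetic energy is dissipated at distances that diverge as $\nu\to0$.
\end{remark}

Write $\delta_yf(x)=f(x+y)-f(x)$ on $\CC$, and let $dn$ be the uniform probability measure on the unit sphere $\mathbb S^2$. For $0<\ell\le1$ define
\[
S(\ell)=\av{\int_{\mathbb S^2}\int(\delta_{\ell n}u\cdot n)\,|\delta_{\ell n}q|^2\,dx\,dn}.
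\]
The inner integral is bounded in absolute value by
\[
C\|u\|\,\|q\|_{L^4}^2\le C\|u\|\,\|q\|^{1/2}\|\nabla q\|^{3/2}\le C\bigl(\|u\|^4\|q\|^2+\|\nabla q\|^2\bigr).
\]
By Lemma~\ref{lem:exist}, $S(\ell)$ is therefore well defined and finite.

\begin{theorem}\label{thm:yaglom}
For all $\nu\in(0,1]$ and $\ell\in(0,1]$,
\[
\left|\frac{S(\ell)}{\ell}+\frac43\,\epsilon_q\right|\le C\left(\ell^2+\frac{\nu^{1/8}}{\ell}\right).
\]
\end{theorem}

\begin{proof}
We follow the usual derivation of Yaglom's law \cite{Yag}, in the form used in \cite{BCPW1,BBP}. The singular term of $\LL$ needs a separate treatment.

\textbf{Step 1.} Let $f_\ell$ denote the average of $f$ over balls of radius $\ell$. This operation is self-adjoint on $L^2(\CC)$, and it preserves axisymmetry and the parity under the reflection. Moreover
\begin{equation}\label{gradavg}
\nabla f_\ell(x)=\frac3\ell\int_{\mathbb S^2}n\,f(x+\ell n)\,dn .
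\end{equation}
After integration in $n$, all the integrands below are even under the reflection. We may therefore compute on $\CC$ and divide by two.

Denote by a prime the value at $x+\ell n$, and expand $(u'-u)\cdot n\,(q'-q)^2$. The terms $u'q'^2$ and $uq^2$ cancel after integration in $x$. The terms $u'q^2$ and $uq'^2$ integrate to zero, because $u$ has no flux through spheres. The substitution $(x,n)\mapsto(x+\ell n,-n)$ shows that the two remaining terms are equal. Using \eqref{gradavg}, we obtain
\[
\iint(\delta_{\ell n}u\cdot n)\,|\delta_{\ell n}q|^2\,dx\,dn=4\iint(u\cdot n)\,q\,q'\,dx\,dn=-\frac{4\ell}3\int q_\ell\,u\cdot\nabla q\,dx .
\]

\textbf{Step 2.} Apply It\^o's formula to $\frac12\int q\,q_\ell$, whose expectation is bounded in time. Together with Step~1, this gives
\begin{equation}\label{KHM}
-\frac{3S(\ell)}{4\ell}=\frac12\sum_\alpha\int k_\alpha\,(k_\alpha)_\ell\,dx+\nu\av{\int q_\ell\,\LL q\,dx}.
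\end{equation}
The $k_\alpha$ are smooth, so the first term on the right equals $\epsilon_q+O(\ell^2)$.

\textbf{Step 3.} Integration by parts gives
\[
\int q_\ell\,\LL q\,dx=\int q\,\LL'q_\ell\,dx-4\pi\int q(0,z)\,q_\ell(0,z)\,dz .
\]
By \eqref{hess} and \eqref{gradavg},
\[
\|\LL'q_\ell\|\le C\|D^2q_\ell\|\le C\ell^{-1}\|\nabla q\| .
\]
Also, $q_\ell(0,z)^2$ is at most the average of $q^2$ over the ball of radius $\ell$ centred at $(0,z)$. Integrating in $z$, we get $\int q_\ell(0,z)^2dz\le C\ell^{-2}\|q\|^2$. Hence
\[
\Bigl|\int q_\ell\,\LL q\,dx\Bigr|\le C\ell^{-1}\|q\|\,\DD(q)^{1/2}.
\]
By \eqref{balance} and Proposition~\ref{prop:wadq}, the last term in \eqref{KHM} is bounded in absolute value by
\[
C\ell^{-1}\bigl(\nu\av{\|q\|^2}\bigr)^{1/2}\epsilon_q^{1/2}\le C\nu^{1/8}/\ell .\qedhere
\]
\end{proof}

\begin{remark}
The theorem is the counterpart, for this class of three-dimensional flows, of the flux law of the two-dimensional enstrophy cascade. The latter is derived in \cite{BCPW2} with a large-scale damping and under a hypothesis of weak anomalous dissipation. Here there is no damping, and the hypothesis has been proved. For the Stokes system the solution is a centred Gaussian process, so $S\equiv0$.
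\end{remark}

\section{A narrowing vessel}\label{sec:taper}

We now turn to case (V). Since the gap closes as $r$ grows, energy that leaves the stirred region can only be stored at small scales. Put
\[
\gamma=\frac{\kappa}{2+\kappa}\in\Bigl(0,\frac13\Bigr).
\]

\begin{theorem}\label{thm:taper}
For every $\nu\in(0,1]$ and every vessel as in (V),
\[
\nu\av{\|\omega\|^2}=\epsilon\qquad\text{and}\qquad\nu\av{\|u\|^2}\le C\nu^{2\gamma}.
\]
\end{theorem}

\begin{proof}
The identity is part of \eqref{balance}. For $L\ge1$, split the energy at $r=L$, and apply Lemma~\ref{lem:poinc} to the outer part:
\[
\|u\|^2\le CL^{2-\kappa}\int w|u|^2dx+4L^{-2\kappa}\|\omega\|^2 .
\]
By \eqref{upper}, it follows that $\nu\av{\|u\|^2}\le C(\nu L^{2-\kappa}+L^{-2\kappa})$. Take $L=\nu^{-1/(2+\kappa)}$.
\end{proof}

Let $A$ be the Stokes operator for the slip conditions. It is associated with the form $\|\Curl u\|^2$ on divergence free $H^1$ fields tangent to $\partial\OO$. Let $P_N$ be its spectral projection on $[0,N^2]$. The mean energy flux through the wavenumber $N$ is
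\[
\Pi_N=\av{\int(u\cdot\nabla)u\cdot P_Nu\,dx}.
\]

\begin{corollary}\label{cor:flux}
For $N\ge1$ we have $|\Pi_N-\epsilon|\le C(N^{-2}+N^2\nu^{2\gamma})$. In particular, the flux is asymptotically $\epsilon$ on the range $1\ll N\ll\nu^{-\gamma}$.
\end{corollary}

\begin{proof}
It\^o's formula for $\frac12\|P_Nu\|^2$ gives
\[
\Pi_N=\frac12\sum_\alpha\|P_Nh_\alpha\|^2-\nu\av{\|\Curl P_Nu\|^2}.
\]
We have $\|h_\alpha-P_Nh_\alpha\|\le N^{-1}\|\Curl h_\alpha\|$ and $\|\Curl P_Nu\|\le N\|u\|$. The claim now follows from Theorem~\ref{thm:taper}.
\end{proof}

Finally we consider the two quantities singled out in \cite{FGHR}. Put $\xi=\Curl u$ and $S_u=\frac12(Du+Du^T)$, and define the dissipation length by
\[
\theta^2=\frac{\av{\|\xi\|^2}}{\av{\|D\xi\|^2}} .
\]

\begin{corollary}\label{cor:stretch}
We have
\[
\theta\le C\nu^{\gamma}\qquad\text{and}\qquad\av{\int\xi\cdot S_u\xi\,dx}\ge c\,\nu^{-2\gamma}-C .
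\]
\end{corollary}

\begin{proof}
The field $\xi$ is divergence free and vanishes on $\partial\OO$. Hence
\[
\|\xi\|^2=\int u\cdot\Curl\xi\le\|u\|\,\|D\xi\| .
\]
By the Cauchy-Schwarz inequality and Theorem~\ref{thm:taper},
\[
\nu\av{\|D\xi\|^2}\ge\frac{\epsilon^2}{\nu\av{\|u\|^2}}\ge c\,\nu^{-2\gamma}.
\]
This gives the bound on $\theta$.

For the stretching we use the enstrophy balance, so we first check that its terms are integrable. Since $\xi=q\,(-x_2,x_1,0)$ and the vessel is bounded, $\|\xi\|$ and $\|D\xi\|$ are at most fixed multiples of $\|q\|$ and $\|\nabla q\|$ respectively. The stretching term is controlled by \eqref{stretchbound} below. Lemma~\ref{lem:exist} thus provides the required moments. There is no boundary term, because $\xi=0$ on $\partial\OO$. It\^o's formula for $\frac12\|\xi\|^2$ gives
\[
\av{\int\xi\cdot S_u\xi\,dx}=\nu\av{\|D\xi\|^2}-\frac12\sum_\alpha\|\Curl h_\alpha\|^2 ,
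\]
and the second claim follows.
\end{proof}

\begin{remark}
Slip walls make no contribution to the enstrophy balance, so the divergence is produced by stretching alone. In the periodic planar and Stokes problems, by contrast, $\theta$ stays bounded below \cite{FGHR}.

The exponent $2\gamma$ can be taken arbitrarily close to $2/3$, whereas K41 calls for $3/2$. The K41 rate is in fact not attained when $R_1\le C\nu^{-1/2}$, since then $\nu\av{\|D\xi\|^2}\le CR_1^2\epsilon_q\le C/\nu$. These flows therefore have an energy cascade, but not one of K41 type.
\end{remark}

\appendix

\section{Existence and balance relations}

We recall the proof of Lemma~\ref{lem:exist}. In this appendix the constants may depend on $\nu$ and on $\OO$.

Let $W=\sum_\alpha h_\alpha\beta_\alpha$. For each path of the noise, $v=u-W$ solves
\[
\partial_tv+(v+W)\cdot\nabla(v+W)+\nabla p=\nu\Delta v+\nu\Delta W .
\]
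The field $W$ is smooth and compactly supported in $x$, and H\"older continuous in $t$. By the standard local theory (see \cite{XX} for the slip conditions), there is a unique maximal strong solution. It continues as long as $\|\omega\|$ stays bounded. Uniqueness shows that it is adapted and inherits the symmetries of the noise.

On $\CC$ the solution is continuous with values in every Sobolev space. The same is true of $q$, because $\xi=q\,(-x_2,x_1,0)$. Taking the curl of \eqref{SNS} and dividing by $r$ gives \eqref{eq:q}. In a vessel, $\LL$ is the Laplacian of $\R^4\times\R$ acting on functions that are radial in the first four variables. Parabolic regularity for the Dirichlet problem then gives $q$ the stated smoothness, including at the axis.

It remains to bound $\|\omega\|$ on a finite time interval. Put $\tilde q=q-\sum_\alpha k_\alpha\beta_\alpha$. Testing the equations for $v$ and $\tilde q$ against these same functions, and using $\DD\ge0$, we find
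\[
\frac d{dt}\|v\|^2\le C(1+\|v\|^2),\qquad\frac d{dt}\|\tilde q\|^2\le C(1+\|u\|)\,\|\tilde q\| ,
\]
with a random constant $C$. So $\|u\|$ and $\|q\|$ stay bounded. Since $\xi\cdot S_u\xi=q\,\omega\,u_r$, Sobolev's inequalities and Lemma~\ref{lem:poinc} give
\begin{equation}\label{stretchbound}
\begin{split}
\Bigl|\int\xi\cdot S_u\xi\,dx\Bigr|&\le\|q\|\,\|\xi\|_{L^3}\|u\|_{L^6}\le C\|q\|\,\|\xi\|^{3/2}\|D\xi\|^{1/2}\\
&\le\frac\nu4\|D\xi\|^2+C\|q\|^{4/3}\|\xi\|^2 .
\end{split}
\end{equation}
In the equation for $\|\Curl v\|^2$, all the other terms contain a factor $W$ and are of lower order. Gronwall's lemma therefore bounds $\|\omega\|$, and the solution is global.

Finally, It\^o's formula gives
\begin{align*}
\tfrac12\,d\|u\|^2&=\bigl(\epsilon-\nu\|\omega\|^2\bigr)dt+\sum_\alpha\Bigl(\int u\cdot h_\alpha\Bigr)d\beta_\alpha,\\
\tfrac12\,d\|q\|^2&=\bigl(\epsilon_q-\nu\DD(q)\bigr)dt+\sum_\alpha\Bigl(\int q\,k_\alpha\Bigr)d\beta_\alpha .
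\end{align*}
We have $\|u\|\le2\|\omega\|$ by Lemma~\ref{lem:poinc}, and $\|q\|^2\le\DD(q)$ by Poincar\'e's inequality in $z$. Applying It\^o's formula to powers of $\|u\|^2$ and $\|q\|^2$, with the usual stopping times, shows that all their moments are bounded in time. Taking expectations in the two identities and dividing by $T$ yields \eqref{balance}. \qed

\end{document}
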